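\documentclass[pre,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\uk}{u_{\rm KM}}

\begin{document}

\title{Floquet Spectra of Kuznetsov--Ma Breathers: A Quantization Law and the Peregrine Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the Floquet spectrum of the Kuznetsov--Ma breather, on the line and on the periodic domains used in computations. On the line, an explicit time-periodic isomorphism reduces the linearized flow to an autonomous one. For every frequency the spectrum equals that of the background, and the only eigenvalue is $1$. On a ring of length $2L$, a breather of inverse width $b$ shifts the admissible wavenumbers to the roots of $kL-2\arctan(k/b)=\pi n$. We prove that this law accounts for all Floquet exponents, and for the multiplicities of the unstable ones, up to an error exponentially small in $bL$. The estimate is uniform towards the Peregrine limit if $bL$ exceeds a fixed multiple of $\ln L$. The numerically observed enhancement of modulational instability thus turns out to be a finite-size effect, which has either sign and disappears in that limit.
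\end{abstract}

\maketitle

\section{Introduction}

Rogue waves are large, short-lived excitations of an otherwise uniform wave train. They have been produced in water tanks, optical fibers, plasmas and atomic condensates~\cite{review}. Their standard model is the Peregrine soliton (PS)~\cite{peregrine} of the focusing nonlinear Schr\"odinger (NLS) equation. Being localized in time, the PS has no stability spectrum in the usual sense. It is, however, the infinite-period limit of the Kuznetsov--Ma breather (KMb)~\cite{kuz,ma}, to which Floquet theory applies.

This route was opened by Cuevas-Maraver \emph{et al.}~\cite{source}, who computed the Floquet multipliers of the KMb numerically on periodic domains. They reached two conclusions. First, all unstable modes come from the modulational instability (MI) of the background. Second, the breather enhances the MI growth rates, and this trend appears to persist towards the PS. A recent review~\cite{review} presents the same picture.

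Analytical work has since proceeded in several directions. Nonlinear instability of the KMb and the PS was studied in Refs.~\cite{munoz,afm}. Bilman and Miller~\cite{bm} found a complete set of solutions of the linearization at the PS. For the Akhmediev breather, Grinevich and Santini~\cite{gs} showed that earlier lists of modes had missed unstable ones, so completeness cannot be taken for granted. Closest to our subject, Haragus and Pelinovsky~\cite{hp} determined the Lax spectrum of the KMb and built solutions of the linearized equation from it, leaving completeness open. Zweck \emph{et al.}~\cite{zweck} expressed the essential Floquet spectrum of dissipative breathers through that of the background, and conjectured the same formula for the KMb. To our knowledge, no proof excludes further unstable multipliers of the KMb, and no theory describes the finite-domain rates of Ref.~\cite{source}.

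Here we settle both matters. On the line we construct a complete Floquet reduction, which gives the whole spectrum and proves the conjecture of Ref.~\cite{zweck}. On a large ring we prove a quantization law with an exponentially small error. This establishes the first conclusion of Ref.~\cite{source} and corrects the second.

Two ideas are borrowed. Transporting linear stability through a linearized B\"acklund transformation is due to Mizumachi and Pego~\cite{mpego}; see also Refs.~\cite{bhw,mpel}. The link between scattering phases and finite-size Floquet spectra is known for discrete breathers~\cite{caf,marin}.

Section~II contains the setup, the theorems and a comparison with the published computations. Section~III lists our conclusions and the remaining questions. The main proofs occupy three Appendices.

\section{Analytical Results}

\subsection{Theoretical Setup}

The NLS equation
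\begin{equation}\label{nls}
\ii u_t+\tfrac12u_{xx}+(|u|^2-1)u=0
\end{equation}
has, for each $b>0$, the KMb solution
\begin{equation}
\uk=1-\frac{\frac12b^2\cos\omega t+\ii\omega\sin\omega t}{N},\qquad N=\eta\cosh bx-\cos\omega t .
\end{equation}
Here $\eta=\sqrt{1+b^2/4}$, the frequency is $\omega=\eta b$ (called $\omega_b$ in Ref.~\cite{source}), and the period is $T=2\pi/\omega$. The PS is the limit $b\to0$. Small perturbations obey
\begin{equation}\label{lin}
\xi_t=\mathcal A(t)\xi:=\ii\left[\tfrac12\xi_{xx}+(2|\uk|^2-1)\xi+\uk^2\bar\xi\,\right].
\end{equation}
Let $\mathcal U(t,s)$ be the propagator of Eq.~(\ref{lin}). The monodromy operator $\mathcal U(T,0)$ is denoted by $\mathcal M$ on $L^2(\R)$. It is denoted by $\mathcal M_L$ on the ring, i.e., on $L^2(-L,L)$ with periodic boundary conditions. All operators are real-linear, and spectra refer to their complexifications. A Floquet exponent is a number $\sigma$ such that $e^{\sigma T}$ is in the spectrum.

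For the background, Eq.~(\ref{lin}) becomes $v_t=\mathcal A_0v:=\ii(\frac12v_{xx}+v+\bar v)$. With $v=f+\ii g$, this reads $f_t=-\frac12g_{xx}$, $g_t=\frac12f_{xx}+2f$. At wavenumber $k$ the system has the matrix
\begin{equation}
B(k)=\begin{pmatrix}0&k^2/2\\2-k^2/2&0\end{pmatrix},\qquad B(k)^2=\Gamma(k)^2I,\qquad \Gamma(k)=\tfrac12|k|\sqrt{4-k^2}.
\end{equation}
The MI rate $\Gamma$ increases from $0$ to $1$ on $[0,\sqrt2]$, decreases to $0$ on $[\sqrt2,2]$, and is imaginary for $k>2$.

Our basic tool maps solutions of the background problem to solutions of Eq.~(\ref{lin}). Define $\theta>0$ by $\cosh\theta=\eta$, and put
\begin{equation}\label{pq}
2z=bx+\ii\omega t,\quad p=\sinh(z+\tfrac\theta2),\quad q=-\sinh(z-\tfrac\theta2),\quad C=\cosh2z,\quad S=\sinh2z,
\end{equation}
so that $N=|p|^2+|q|^2$. Let $R=(b^2-\partial_x^2)^{-1}$ be convolution with $e^{-b|x|}/(2b)$, and let $(b\pm\partial_x)^{-1}=(b\mp\partial_x)R$. Given $v=f+\ii g$, a constant $\nu\in\C$, and a function $F$ with $F_x=f-\eta\nu$, we set
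\begin{gather}
\alpha=R\big(\eta f_x+\tfrac\ii2b^2g\big),\qquad \gamma=-bR\big(\eta f+\tfrac\ii2g_x\big),\qquad w=F+\alpha C+(\gamma+\nu/b)S,\label{w}\\
\xi=v+\frac{4\eta}{N^2}\big(\bar wp^2-w\bar q^2\big)+4(\re\nu)\frac{p\bar q}{N}.\label{xi}
\end{gather}

\begin{lemma}\label{lem}
(i) Suppose that $v$ is a smooth solution of $v_t=\mathcal A_0v$, with derivatives of at most polynomial growth in $x$, and that
\begin{equation}\label{Ft}
F_t=-\tfrac12g_x-\ii(2\eta^2-1)\nu .
\end{equation}
Then $\xi$ solves Eq.~(\ref{lin}).

(ii) Define the far fields
\begin{equation}\label{far}
V_\pm=-(b\mp\partial_x)(b\pm\partial_x)^{-1}v\mp\frac{4\ii}{b}\im\nu .
\end{equation}
On $\pm x\ge0$, the difference $\xi-V_\pm$ is a real-linear combination of $F,\alpha,\gamma,\nu$. Its coefficients are smooth and $T$-periodic, and they and their $x$-derivatives are $O(e^{-b|x|})$.
\end{lemma}

The proof is in Appendix~\ref{appA}. Equation~(\ref{far}) says that linear waves cross the breather without reflection. They only acquire the phase factor $[(b-\ii k)/(b+\ii k)]^2$.

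\subsection{Stability Analysis}

We begin with the line.

\begin{theorem}\label{line}
For every $b>0$ there are a time-independent generator $\Lambda$ on $L^2(\R)\oplus\C^2$ and a $T$-periodic family of bounded invertible operators $G(t):L^2(\R)\oplus\C^2\to L^2(\R)$, given by Eq.~(\ref{xi}), such that
\begin{equation}\label{floq}
\mathcal U(t,s)=G(t)\,e^{(t-s)\Lambda}\,G(s)^{-1}.
\end{equation}
The spectrum of $\mathcal M$ is entirely essential, and equals $\{|\lambda|=1\}\cup[e^{-T},e^T]$. The only eigenvalue, isolated or embedded, is $\lambda=1$. Its eigenspace is spanned by $\partial_x\uk$ and $\partial_t\uk$, and its generalized eigenspace by these and $\partial_b\uk$, all taken at $t=0$.
\end{theorem}

The proof is in Appendix~\ref{appB}. In particular, formula~(\ref{xi}) produces every $L^2$ solution of Eq.~(\ref{lin}), and the set of growth rates $\re\sigma$ is $[-1,1]$ at every frequency. There is no enhancement on the line.

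On the ring, the far fields must match at $x=\pm L$. For $v=e^{\ii kx}$ this gives the \emph{quantization law}
\begin{equation}\label{quant}
\Phi(k_n)=\pi n,\qquad \Phi(k):=kL-2\arctan(k/b),\qquad n\in\Z .
\end{equation}
If $bL\ge4$, then $L/2\le\Phi'\le L$. Hence the roots are unique, $k_{-n}=-k_n$, and
\begin{equation}\label{inter}
\frac{\pi n}{L}<k_n=\frac{\pi(n+1)}L-\frac2L\arctan\frac b{k_n}<\frac{\pi(n+1)}L\qquad(n\ge1).
\end{equation}
Let $\Sigma_L=\{\pm\Gamma(k_n):n\ge0\}$. Our main result is that these values describe the whole spectrum.

\begin{theorem}\label{ring}
There is an absolute constant $m\ge2$ with the following property. Let $K=2+L+b$, and assume that
\begin{equation}\label{hyp}
bL\ge4m\ln K .
\end{equation}
Put $\delta=K^me^{-bL/2}$.

(i) Every Floquet exponent of $\mathcal M_L$ lies within distance $\delta$ of $\Sigma_L+\ii\omega\Z$.

(ii) Let $D$ be a connected component of the union of the closed discs of radius $\delta$ centered on $\Sigma_L$. Suppose that $D\subset\{|\re\sigma|>\delta\}$, and let $J$ be the number of $n\ge1$ for which $\Gamma(k_n)$ or $-\Gamma(k_n)$ lies in $D$. Then the spectrum of $\mathcal M_L$ in $e^{TD}$ consists of exactly $2J$ eigenvalues, counted with algebraic multiplicity. Of these, $J$ belong to even and $J$ to odd perturbations. If $J=1$, both are real.
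\end{theorem}

The proof is in Appendix~\ref{appC}. Note that $\delta\le K^{-m}$. Fewer than $L$ of the $k_n$ lie in $(0,2)$, so each $D$ as in (ii) has diameter at most $2L\delta$. Thus every $n\ge1$ with $\re\Gamma(k_n)>(2L+1)\delta$ labels one even and one odd exponent, both within $2L\delta$ of $\Gamma(k_n)$.

\begin{corollary}\label{cor}
Assume (\ref{hyp}).

(a) All exponents satisfy $\re\sigma\le1+\delta$. The number of unstable wavenumbers $k_n\in(0,2)$ equals the number of unstable background wavenumbers $\pi n/L\in(0,2)$, or is smaller by one.

(b) Fix $b$, and let $L\to\infty$ with $k=\pi n/L$ in a compact subset of $(0,2)$. The two exponents labeled by $n$ satisfy
\begin{equation}\label{shift}
\sigma=\Gamma(k)+\frac2L\,\Gamma'(k)\arctan\frac kb+O(L^{-2}).
\end{equation}
Hence the breather speeds up the modes with $k<\sqrt2$ and slows down those with $k>\sqrt2$. For $L=\pi n/\sqrt2$ with $n$ large, even the largest growth rate is strictly smaller with the breather than without it.

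(c) Let $b\to0$ and $L\to\infty$. The set of growth rates $\re\sigma$ is within Hausdorff distance $O(1/L)$ of $[-1,1]$, uniformly in $b$. Moreover, $Lk_n-\pi(n+1)\to0$, uniformly for $k_n$ positive and bounded away from zero.
\end{corollary}

\begin{proof}
(a) We have $\re\Gamma\le1$. Also, $k_n<2$ if and only if $\pi n<2L-2\arctan(2/b)$, and $0<2\arctan(2/b)<\pi$.

(b) By Eq.~(\ref{quant}), $k_n=k+(2/L)\arctan(k/b)+O(L^{-2})$, while $L\delta$ is exponentially small. Taylor's formula gives (\ref{shift}). If $\pi n/L=\sqrt2$, the background has the rate $1$. On the other hand, $k_n-\sqrt2$ and $\sqrt2-k_{n-1}$ both exceed a positive constant times $1/L$. Since $1-\Gamma^2=(k^2/2-1)^2$, all $\re\Gamma(k_j)$ are at most $1-{\rm const}/L^2$, and Theorem~\ref{ring}(i) applies.

(c) The gaps $k_{n+1}-k_n$ are at most $2\pi/L$, and $\Gamma$ maps $[0,\sqrt2]$ onto $[0,1]$ with $0\le\Gamma'\le1$. Now use Theorem~\ref{ring} and $L\delta\le1/L$. The last claim follows from (\ref{inter}).
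\end{proof}

Part (c) describes the approach to the PS. As $\omega$ decreases, each $k_n$ moves monotonically from the background value $\pi n/L$ towards the \emph{next} background value $\pi(n+1)/L$. A mode on the rising side of $\Gamma$ therefore looks increasingly unstable, although it is only moving to the place of its neighbor.

For $b\to0$ at fixed $L$, condition~(\ref{hyp}) fails, but an elementary upper bound remains. One has
\[
|\uk|^2=1+\partial_x^2\ln N=1+\frac{\eta b^2(\eta-\cosh bx\cos\omega t)}{N^2}\le1+\frac{\eta b^2}{\eta-\cos\omega t},
\]
and the right-hand side integrates to $T+4\pi$ over a period. Since $\frac{d}{dt}\|\xi\|\le\sup_x|\uk|^2\,\|\xi\|$, we obtain $\re\sigma\le1+2\omega$ for all $L$ and $b$.

\subsection{Comparison with Published Computations}

We have not computed the constant $m$, so Theorem~\ref{ring} does not certify particular values of $L$. It is nevertheless instructive to evaluate Eq.~(\ref{quant}) by hand at the parameters of Ref.~\cite{source}.

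For $L=10$ and $\omega=15$ we have $b=5.2978$, $k_4=1.30494$ and $\Gamma(k_4)=0.98890$. The corresponding background wavenumber $4\pi/10$ would give the multiplier $1.5061$.

A mode returns to the unit circle when $k_n=2$. By Eq.~(\ref{quant}), this occurs at
\begin{equation}
\omega_*=\frac{2\cos\varphi}{\sin^2\varphi},\qquad \varphi=L-\frac{\pi n}2\in\Big(0,\frac\pi2\Big).
\end{equation}
For $L=15$ this gives $\omega_*=2.25$, below which eight unstable wavenumbers remain. The resulting values are as follows.

\begin{center}
\begin{tabular}{lcc}
\hline
Quantity & Eq.~(\ref{quant}) & Reported in Ref.~\cite{source}\\
\hline
Double multiplier ($L=10$, $\omega=15$, $n=4$) & $1.5132$ & $1.5132$\\
$\omega_*$ ($L=5$, $n=3$) & $23.8$ & $\approx23.9$\\
$\omega_*$ ($L=10$, $n=6$) & $5.67$ & $\approx5.7$\\
Unstable pairs ($L=15$, $\omega<2$) & $8$ & $8$\\
\hline
\end{tabular}
\end{center}

For $L=15$, Ref.~\cite{source} finds five increasing rates, two decreasing ones, and one that is nearly constant. By (\ref{inter}), $k_1,\dots,k_5$ stay below $\sqrt2$, the roots $k_7,k_8$ stay above it, and $k_6$ ranges over an interval containing the maximum of $\Gamma$. The reported pairs of even and odd modes are those of Theorem~\ref{ring}(ii). The three reported pairs at $\lambda=1$ correspond to the six real coordinates $v_0,c,\nu$ of Appendix~\ref{appC}.

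\section{Conclusions and Future Challenges}

We have obtained the Floquet spectrum of the KMb exactly on the line, and with exponential accuracy on large rings. The breather has no instability of its own. It acts on the background modes through a transmission phase, which changes the spectrum only when the domain is finite. The resulting shift of the growth rates is of order $1/L$ and has either sign. In the Peregrine limit taken under (\ref{hyp}), it reduces to a relabeling of the background modes.

Several questions remain. The truncated KMb is not an exact solution on the ring, and Theorem~\ref{ring} does not exclude growth rates below $\delta$ caused by the truncation. For $b\to0$ at fixed $L$ we have only an upper bound. Finally, it is natural to ask for the analogous law for multi-breathers, and for its fate under nonintegrable perturbations.

\appendix

\section{On the linearized Darboux transformation}\label{appA}

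We use the Darboux transformation as stated in Sec.~2 of Ref.~\cite{hp}. Let $u$ solve Eq.~(\ref{nls}), let $\zeta\in\C$, and let $\phi=(p,q)^T\ne0$ solve $\phi_x=P\phi$, $\phi_t=Q\phi$, where
\[
P=\begin{pmatrix}\zeta&u\\-\bar u&-\zeta\end{pmatrix},\qquad
Q=\ii\begin{pmatrix}\zeta^2+\frac12(|u|^2-1)&\zeta u+\frac12u_x\\-\zeta\bar u+\frac12\bar u_x&-\zeta^2-\frac12(|u|^2-1)\end{pmatrix}.
\]
Then $\hat u=u+4(\re\zeta)\,p\bar q/(|p|^2+|q|^2)$ also solves Eq.~(\ref{nls}). For $u=1$ and $\zeta=\eta$, the functions (\ref{pq}) solve the Lax system and give $\hat u=-\uk$, whose linearized equation is again (\ref{lin}). They satisfy
\begin{equation}\label{alg}
p^2+q^2=\eta C-1,\quad p^2-q^2=\tfrac b2S,\quad 2pq=\eta-C,\quad |p|^2-|q|^2=\frac{N_x}{2\eta}=\tfrac b2\sinh bx .
\end{equation}

\emph{Proof of Lemma~\ref{lem}(i).} Take $u=1+\epsilon v$ and $\zeta=\eta+\epsilon\nu$, and let $P_1,Q_1$ be the terms of order $\epsilon$ in $P,Q$. Since $v_t=\mathcal A_0v$, the zero-curvature condition holds to first order. Hence the system
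\[
\partial_x\phi_1=P\phi_1+P_1\phi,\qquad \partial_t\phi_1=Q\phi_1+Q_1\phi
\]
has a solution $\phi_1=(p_1,q_1)^T$ with any prescribed value at the origin. As $P$ and $Q$ are traceless, $W=pq_1-qp_1$ obeys
\begin{align}
W_x&=-\bar vp^2-vq^2-2\nu pq,\label{Wx}\\
W_t&=\ii\big[p^2(\tfrac12\bar v_x-\eta\bar v-\nu)-q^2(\tfrac12v_x+\eta v+\nu)-2pq(f+2\eta\nu)\big].\nonumber
\end{align}
By (\ref{alg}), these equations read
\begin{align*}
W_x&=f-\eta\nu+(\nu-\eta f)C+\tfrac\ii2bgS,\\
W_t&=-\tfrac12g_x-\ii(2\eta^2-1)\nu+\big(\ii\eta\nu-\tfrac\ii4b^2f+\tfrac12\eta g_x\big)C+\big(\tfrac\ii4bf_x-\tfrac12\omega g\big)S .
\end{align*}
The function $w$ of Eq.~(\ref{w}) solves both, because the definitions of $\alpha,\gamma$ and the equations for $f,g$ give
\begin{align*}
\alpha_x+b\gamma&=-\eta f,& \alpha_t+\ii\omega\gamma&=-\tfrac\ii4b^2f+\tfrac12\eta g_x,\\
\gamma_x+b\alpha&=\tfrac\ii2bg,& \gamma_t+\ii\omega\alpha&=\tfrac\ii4bf_x-\tfrac12\omega g .
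\end{align*}
We may thus choose $\phi_1$ so that $W=w$. Then $\phi_1=a\phi+(w/N)(-\bar q,\bar p)^T$ for a scalar function $a$. The first term does not contribute to the variation of $p\bar q/N$, and the second contributes $(\bar wp^2-w\bar q^2)/N^2$. Hence the term of order $\epsilon$ in $\hat u$ is exactly (\ref{xi}).

The Darboux theorem is a pointwise identity: the NLS expression for $\hat u$ vanishes once $u_t$ and the derivatives of $\phi$ are eliminated by means of their equations. The triple $(1+\epsilon v,\ \eta+\epsilon\nu,\ \phi+\epsilon\phi_1)$ satisfies these equations, and their derivatives, up to $O(\epsilon^2)$. Therefore $\hat u$ satisfies Eq.~(\ref{nls}) up to $O(\epsilon^2)$, which is the claim. \qed

\emph{Proof of Lemma~\ref{lem}(ii).} Put $a_\pm=\alpha\pm(\gamma+\nu/b)$. On $\pm x\ge0$, the coefficients in (\ref{xi}) are rational functions of $e^{-b|x|}$, whose denominators are powers of $Ne^{-b|x|}\ge(\eta-1)/2$. Up to terms of the stated form,
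\begin{equation}\label{asym}
\frac wN\simeq\frac{a_\pm e^{\pm\ii\omega t}}\eta,\qquad
\xi\simeq v\pm\frac{2b}\eta\re a_\pm-4\ii\im a_\pm-\frac2\eta\re\nu .
\end{equation}
Equation~(\ref{w}) gives
\begin{equation}\label{apm}
\alpha\pm\gamma=(b\pm\partial_x)^{-1}\big(\mp\eta f+\tfrac\ii2bg\big).
\end{equation}
Substitution yields $\xi\simeq v-2b(b\pm\partial_x)^{-1}v\mp(4\ii/b)\im\nu=V_\pm$. \qed

We also need two identities at fixed $t$. The first inverts the transformation. Let $\xi$ be given by (\ref{xi}) with arbitrary $v,w,\nu$. Then (\ref{alg}) gives
\[
\bar\xi p^2+\xi q^2=\bar vp^2+vq^2+2wN_x/N+4(\re\nu)pq .
\]
Hence Eq.~(\ref{Wx}) for $w$ is \emph{equivalent} to
\begin{equation}\label{inv}
\Big(\frac w{N^2}\Big)_x=\frac{2\bar\nu pq-\bar\xi p^2-\xi q^2}{N^2}.
\end{equation}
The even part of $pq/N^2$ is $\partial_x(\sinh bx/N)/(2b)$, so that
\begin{equation}\label{int}
\int_{-L}^L\frac{pq}{N^2}\,dx=\frac{\sinh bL}{bN(L,t)}\longrightarrow\frac1\omega\qquad(L\to\infty).
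\end{equation}

The second identity concerns two sets of data with $\nu_1=\nu_2=0$:
\begin{equation}\label{symp}
\im(\bar\xi_1\xi_2)=\im(\bar v_1v_2)+4\eta\,\partial_x\!\left[\frac{\im(\bar w_1w_2)}{N^2}\right].
\end{equation}
To check it, write $\xi_j=v_j+r_j$. By (\ref{Wx}), the mixed terms sum to $4\eta N^{-2}\partial_x\im(\bar w_1w_2)$. By (\ref{alg}),
\[
\im(\bar r_1r_2)=-16\eta^2N^{-4}(|p|^4-|q|^4)\im(\bar w_1w_2)=-8\eta N_xN^{-3}\im(\bar w_1w_2).
\]

\section{On the Floquet reduction on the line}\label{appB}

Here we prove Theorem~\ref{line}. Let $j(x)=\tanh x$. To $X=(h,c,\nu)\in L^2(\R)\oplus\C^2$ we assign
\[
v=h-\frac{4\ii}b(\im\nu)\,j,\qquad F=c-\eta\nu x+F_0,
\]
where $F_0$ is the primitive of $f=\re v$ with $\int F_0j'\,dx=0$. Define $G(t)X=\xi$ by Eq.~(\ref{xi}).

The step in $v$ cancels the constants in (\ref{far}), so $V_\pm$ is square integrable on $\pm x\ge0$. Moreover, $|F|+|\alpha|+|\gamma|\le{\rm const}\,(1+|x|)\|X\|$. By Lemma~\ref{lem}(ii), $G(t)$ is bounded. It is also $T$-periodic and norm continuous in $t$.

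\emph{Invertibility.} Since $w/N^2\to0$ as $|x|\to\infty$, Eqs.~(\ref{inv}) and (\ref{int}) give
\begin{equation}\label{nu}
\bar\nu=\frac\omega2\int_\R\frac{\bar\xi p^2+\xi q^2}{N^2}\,dx .
\end{equation}
If $\xi=0$, then $\nu=0$, next $w=0$ by (\ref{inv}), and finally $v=0$ and $c=0$. So $G(t)$ is injective.

Now let $\xi\in L^2$ be arbitrary. After subtracting $G(t)(0,0,\nu)$, with $\nu$ defined by (\ref{nu}), we may assume that the integral in (\ref{nu}) vanishes. Put
\[
w=N^2\int_x^\infty\frac{\bar\xi p^2+\xi q^2}{N^2}\,dy=-N^2\int_{-\infty}^x\frac{\bar\xi p^2+\xi q^2}{N^2}\,dy .
\]
Using the first form for $x\ge0$ and the second for $x\le0$, we find $|w|/N\le{\rm const}\,e^{-b|\cdot|}*|\xi|\in L^2$. Thus Eq.~(\ref{xi}) with $\nu=0$ defines $v\in L^2$. Since (\ref{inv}) holds, so does (\ref{Wx}). Therefore $w$ has the form (\ref{w}) for a suitable constant $c$, and $G(t)$ is onto. Its inverse is bounded by the open mapping theorem.

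\emph{Reduction.} The equations $v_t=\mathcal A_0v$ and (\ref{Ft}) amount to the autonomous system $\dot X=\Lambda X$ given by
\begin{equation}\label{tri}
\dot\nu=0,\qquad \dot h=\mathcal A_0h+\frac2b(\im\nu)j'',\qquad \dot c=-\ii(2\eta^2-1)\nu+\frac14\int gj''\,dx .
\end{equation}
This is a bounded perturbation of $\mathcal A_0\oplus0$, and so generates a group. Lemma~\ref{lem}(i) gives (\ref{floq}) for $h\in H^\infty$, and density gives it in general. Hence $\mathcal M$ is similar to $e^{T\Lambda}$.

\emph{Spectrum.} The operator $\mathcal M_0=e^{T\mathcal A_0}$ is the Fourier multiplier $e^{TB(k)}$, which is bounded uniformly in $k$. We have
\[
\det\big(e^{TB(k)}-\lambda\big)=\lambda^2-2\lambda\cosh T\Gamma(k)+1 .
\]
This determinant is bounded away from zero unless $\lambda$ lies in $\{|\lambda|=1\}\cup[e^{-T},e^T]$. For $\lambda$ in that set it has a real zero, and so $\mathcal M_0-\lambda$ has a Weyl sequence. For $\lambda\ne0$ it is analytic and nonconstant in $k$, so $\mathcal M_0$ has no eigenvalues.

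By (\ref{tri}), $e^{T\Lambda}$ is triangular in the order $\nu,h,c$, with diagonal blocks $I,\mathcal M_0,I$ and off-diagonal blocks of finite rank. It therefore has the same spectrum and essential spectrum as $\mathcal M_0$, and no eigenvalue other than $1$.

Suppose that $(e^{T\Lambda}-1)^rX=0$. The Fourier transform of $v_x\in H^{-1}$ is then annihilated by $(e^{TB(k)}-1)^r$, which is invertible for almost every $k$. So $v$ is constant, which forces $h=0$ and $\im\nu=0$. On the remaining three-dimensional space, $\dot c=-\ii(2\eta^2-1)\nu$, and the fixed vectors form a plane. The functions $\partial_x\uk$ and $\partial_t\uk$ are independent fixed vectors of $\mathcal M$. Finally, $(\mathcal M-1)\partial_b\uk=-T'(b)\,\partial_t\uk\neq0$. \qed

\section{On the Floquet reduction on the ring}\label{appC}

Here we prove Theorem~\ref{ring}. We write $A_1\lesssim A_2$ if $A_1\le K^{m_0}A_2$ for an absolute constant $m_0$, uniformly in $t$. The constant $m$ is chosen at the end, larger than all such exponents. We may assume $bL\ge4$. Then $b,L,\eta,T$, their reciprocals, and $(\eta-1)^{-1}$ are all $\lesssim1$. The proof of Lemma~\ref{lem}(ii) shows that the constants there are $\lesssim1$ as well. Norms of functions are taken on $(-L,L)$.

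\emph{Step 1: the modes.} To $X=((v_n),c,\nu)\in\mathcal X:=\ell^2(\Z)\oplus\C^2$ we assign
\begin{equation}\label{modes}
v=\sum_nv_ne^{\ii k_nx}+\ii\rho x,\qquad \rho=-\frac{4\im\nu}{bL-2},\qquad
F=c+(f_0-\eta\nu)x+\sum_{n\ne0}\frac{f_n}{\ii k_n}e^{\ii k_nx}.
\end{equation}
Here $f_n=(v_n+\bar v_{-n})/2$ and $g_n=(v_n-\bar v_{-n})/(2\ii)$. We first take finite sums, and later extend by continuity. Equations~(\ref{far}) and (\ref{quant}) give
\[
V_\pm=-\sum_n(-1)^nv_ne^{\ii k_n(x\mp L)}-\ii\rho\,(x\mp L),
\]
so that $V_+(x+2L)=V_-(x)$.

The equations $v_t=\mathcal A_0v$ and (\ref{Ft}) become $\dot X=\Lambda_LX$, where
\begin{equation}\label{LamL}
\frac d{dt}\binom{f_n}{g_n}=B(k_n)\binom{f_n}{g_n},\qquad \dot\nu=0,\qquad \dot c=-\frac\rho2-\ii(2\eta^2-1)\nu .
\end{equation}
Along this flow, $V_\pm$ solve the background equation.

Let $\vartheta_n=\arctan(k_n/b)$. Equation~(\ref{quant}) and the formula $k_l-k_n=b\sin(\vartheta_l-\vartheta_n)/(\cos\vartheta_l\cos\vartheta_n)$ yield
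\[
\int_{-L}^Le^{\ii(k_l-k_n)x}dx=2\Phi'(k_n)\delta_{nl}+\frac4b(-1)^{n+l}\cos\vartheta_n\cos\vartheta_l\cos(\vartheta_l-\vartheta_n).
\]
For $\nu=0$, define the boundary values
\[
y^\pm=[(b\pm\partial_x)^{-1}v](\pm L)=\frac1b\sum_n(-1)^nv_ne^{\pm\ii\vartheta_n}\cos\vartheta_n .
\]
For two such functions, the previous formula becomes
\begin{equation}\label{gram}
\int_{-L}^L\bar v_1v_2\,dx=2\sum_n\Phi'(k_n)\,\bar v_{1,n}v_{2,n}+2b\big(\overline{y_1^+}\,y_2^++\overline{y_1^-}\,y_2^-\big).
\end{equation}
Since $\sum\cos^2\vartheta_n\lesssim1$, every sum $\sum a_ne^{\ii k_nx}$ has norm $\lesssim\|(a_n)\|_{\ell^2}$. Consequently, for all $X$,
\begin{equation}\label{upper}
\|v\|+\|\xi\|+\|V_\pm\|+\|F\|_{H^1}+\|\alpha\|_{H^1}+\|\gamma\|_{H^1}\lesssim\|X\| .
\end{equation}
In particular, $F,\alpha,\gamma$ are pointwise $\lesssim\|X\|$.

\emph{Step 2: a lower bound.} Put $r=\|\xi\|+e^{-bL}\|X\|$. We bound the three components of $X$ by $r$ in turn.

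First, integrate (\ref{inv}) over $(-L,L)$. The boundary terms are $\lesssim e^{-bL}\|X\|$, and the integral (\ref{int}) is $\gtrsim1$. Hence $|\nu|\lesssim r$.

Second, consider two vectors with $\nu_1=\nu_2=0$, and integrate (\ref{symp}). By (\ref{asym}) and (\ref{apm}), the boundary terms equal
\[
-2b\im\big(\overline{y_1^+}\,y_2^++\overline{y_1^-}\,y_2^-\big)
\]
up to an error $\lesssim e^{-bL}\|X_1\|\|X_2\|$. They cancel the last term of (\ref{gram}), and so
\begin{equation}\label{key}
\Big|\im\int_{-L}^L\bar\xi_1\xi_2\,dx-2\sum_n\Phi'(k_n)\im(\bar v_{1,n}v_{2,n})\Big|\lesssim e^{-bL}\|X_1\|\|X_2\| .
\end{equation}
Take $X_1=((v_n),c,0)$ and $X_2=((\ii v_n),0,0)$. By (\ref{upper}) and the bound on $\nu$, we have $\|\xi_1\|\lesssim r$ and $\|\xi_2\|\lesssim\|(v_n)\|$. Since $2\Phi'\ge L$, Eq.~(\ref{key}) gives $\|(v_n)\|\lesssim r$.

Third, the function $\xi_c=4\eta(\bar cp^2-c\bar q^2)/N^2$ generated by $(0,c,0)$ now satisfies $\|\xi_c\|\lesssim r$. By (\ref{alg}), $|\xi_c|\ge2\eta b|c|\,|\sinh bx|/N^2$. Integrating over $|x|\le1/b$ gives $|c|\lesssim r$.

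Altogether, $\|X\|\lesssim\|\xi\|+e^{-bL}\|X\|$. For large $m$, condition~(\ref{hyp}) lets us absorb the last term, so $\|X\|\lesssim\|\xi\|$.

\emph{Step 3: completeness.} Choose a smooth even cutoff $\chi$ that vanishes for $|x|\le L-1/b$, equals $1$ for $|x|\ge L-1/(2b)$, and has $|\chi|,|\chi'|,|\chi''|\lesssim1$. Let $V=V_\pm$ on $\pm x>0$, and define
\[
G_L(t)X=\xi+\chi\,(V-\xi).
\]
This operator is $T$-periodic and norm continuous in $t$. The correction has norm $\lesssim e^{-bL}\|X\|$, so that $\|X\|\lesssim\|G_L(t)X\|\lesssim\|X\|$.

To see that $G_L(t)$ is onto, we compute its Fredholm index. By (\ref{upper}) and Rellich's theorem, it differs by a compact operator from the map $X\mapsto\sum v_ne^{\ii k_nx}$. Put $n^*=n+\operatorname{sgn}n$. By (\ref{inter}), $|k_n-\pi n^*/L|\le2b/(\pi|n|)$ for $n\neq0$. The latter map therefore differs by a Hilbert--Schmidt operator from
\[
X\mapsto\sum_nv_ne^{\ii\pi n^*x/L}.
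\]
The kernel of this map consists of the coordinates $c,\nu$. Its cokernel is the complex span of $e^{\pm\ii\pi x/L}$. Both have real dimension four, so $G_L(t)$ has index zero. Being injective, it is invertible, and $\|G_L(t)^{-1}\|\lesssim1$.

\emph{Step 4: the reduced equation.} Let $X(t)$ solve (\ref{LamL}) with finitely many nonzero $v_n$. The function $G_L(t)X(t)$ equals $V_\pm$ near $\pm L$, so it is smooth on the ring. By Lemma~\ref{lem}(i),
\[
(\partial_t-\mathcal A)\,G_LX=\chi(\mathcal A_0-\mathcal A)V-\tfrac\ii2\chi''(V-\xi)-\ii\chi'(V-\xi)_x=:H(t)X .
\]
We have $|\uk-1|\lesssim e^{-b|x|}$. Moreover, $(V-\xi)_x$ involves only first derivatives of $F,\alpha,\gamma$. Thus Lemma~\ref{lem}(ii) and (\ref{upper}) show that $H(t)$ is bounded from $\mathcal X$ to $L^2$, with $\|H(t)\|\lesssim e^{-bL}$. Duhamel's formula and density give
\[
G_L(t)e^{(t-s)\Lambda_L}=\mathcal U(t,s)G_L(s)+\int_s^t\mathcal U(t,t')H(t')e^{(t'-s)\Lambda_L}\,dt'.
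\]
It follows that $G_L(t)^{-1}\mathcal U(t,s)G_L(s)$ is the propagator of
\begin{equation}\label{red}
\dot X=(\Lambda_L+E(t))X,\qquad E=-G_L^{-1}H,\qquad \|E(t)\|\lesssim e^{-bL},
\end{equation}
where $E$ is $T$-periodic. So $\mathcal M_L$ is similar to the monodromy operator of (\ref{red}).

\emph{Step 5: location of the spectrum.} The complexification of $\Lambda_L$ is the orthogonal sum of the blocks $B(k_n)$, $n\in\Z$, and of a $4\times4$ block with square zero and norm $\lesssim1$. Let $d=\operatorname{dist}(\sigma,\Sigma_L)>0$. For each block $B(k_n)$,
\[
(\sigma-B)^{-1}=\frac1{\sigma-\Gamma}+\frac{B-\Gamma}{\sigma^2-\Gamma^2},\qquad
\|B-\Gamma\|\le{\rm const}\,(1+|\Gamma|),\qquad |\sigma^2-\Gamma^2|\ge d\max(d,|\Gamma|).
\]
Therefore $\|(\sigma-\Lambda_L)^{-1}\|\lesssim d^{-1}+d^{-2}$.

Assume now that $\operatorname{dist}(\sigma,\Sigma_L+\ii\omega\Z)>\delta$, and let $\psi\in L^2(0,T;\mathcal X)$. Expanding in Fourier series in $t$, as in Ref.~\cite{pruss}, we see that $\dot X=(\Lambda_L-\sigma)X+\psi$ has a unique $T$-periodic mild solution, with $\|X\|_{L^2}\lesssim\delta^{-2}\|\psi\|_{L^2}$. Since $\delta^{-2}\|E\|\lesssim K^{-2m}$, a Neumann series shows that, for large $m$ and all $\tau\in[0,1]$, the equation
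\begin{equation}\label{per}
\dot X=(\Lambda_L+\tau E(t)-\sigma)X+\psi
\end{equation}
also has a unique $T$-periodic mild solution.

Let $Y_\tau(t)$ be the propagator of $\Lambda_L+\tau E$ from time $0$. Uniqueness in (\ref{per}) shows that $1-e^{-\sigma T}Y_\tau(T)$ is injective. For $\psi=T^{-1}e^{-\sigma t}Y_\tau(t)X_0$, the periodic solution satisfies
\[
\big(1-e^{-\sigma T}Y_\tau(T)\big)\big(X(0)+X_0\big)=X_0,
\]
so this operator is also onto. Hence $e^{\sigma T}$ is in the resolvent set of $Y_\tau(T)$ for every $\tau\in[0,1]$. Taking $\tau=1$ proves (i).

\emph{Step 6: multiplicities.} Let $D$ be as in (ii). By Step 5, there is a contour that encloses $e^{TD}$, encloses no other spectrum, and lies in the resolvent set of every $Y_\tau(T)$. These operators are norm continuous in $\tau$, so the rank of the Riesz projection does not depend on $\tau$. At $\tau=0$, each of the $J$ indices $n$ contributes one eigenvalue from $B(k_n)$ and one from $B(k_{-n})$. The rank is therefore $2J$.

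Finally, $p(-x,t)=\bar q(x,t)$. Equations~(\ref{w}), (\ref{xi}) and (\ref{modes}) then show that $G_L(t)$ intertwines the reflection $x\mapsto-x$ with the involution
\[
(v_n,c,\nu)\mapsto(v_{-n},-\bar c,\bar\nu).
\]
This involution commutes with $\Lambda_L$ and $E(t)$. Each of its two eigenspaces contains one copy of $B(k_n)$ for every $n\ge1$, so the same argument gives rank $J$ in each parity class. If $J=1$, the eigenvalue in each class is real, because $\mathcal M_L$ is a real operator and $e^{TD}$ is invariant under conjugation. \qed

\end{document}
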